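\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}
\title[Tangencies and braids]{Tangencies of sections on elliptic surfaces via braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short topological proof of the bound of Ulmer and Urz\'ua
  for the number of points at which some multiple of a section of an
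  elliptic surface is tangent to the zero section. It follows from the
  braid monodromy of one quartic polynomial.
\end{abstract}

\maketitle

\section{Introduction}
Let $\CC$ be a connected, smooth, projective curve of genus $g$ over
$\C$,\footnote{Theorem~\ref{thm:main} follows over any field of
  characteristic zero, because the data and any finite set of
  tangencies are defined over a field which embeds in $\C$.} and let
$\pi:\EE\to\CC$ be a relatively minimal elliptic surface with zero
section $O$. Write $S\subset\CC$ for the set of points with singular
fiber, and put $\delta=|S|$, $\omega=O^*(\Omega^1_{\EE/\CC})$, and
$d=\deg\omega$. For a section $Q\ne O$, let $(Q.O)_t$ be the
contribution of the fiber over $t$ to the intersection number $Q.O$.

Fix a section $P$ of infinite order. Its multiples are tangent to $O$
over the set
\[T_{tor}=\{t\in\CC\mid (nP.O)_t\ge2\text{ for some }n>0\}.\]
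The surface is called \emph{constant} if it is a product $\CC\times E$
over $\CC$, and a section of a product is called \emph{constant} if the
associated map $\CC\to E$ is. Our purpose is to give a simpler proof of
the following result of Ulmer and Urz\'ua \cite[Thm.~1.1]{UU21}.

\begin{thm}\label{thm:main}
  Unless $\EE$ and $P$ are both constant, $T_{tor}$ is finite and
  \[|T_{tor}|\le 2g-2-d+\delta.\]
\end{thm}

The proof ends in Section~\ref{s:proof}, and it counts tangencies with
their multiplicities (Theorem~\ref{thm:mult}). It uses no periods, no
Betti foliation, no estimates near singular fibers, and no division into
Kodaira types. It treats constant and non-constant surfaces together,
and finiteness is part of its conclusion.

\subsection{The constant case}
Any finite set of tangencies is realized by a single multiple $Q$ of
$P$. If $\EE=\CC\times E$, view $Q$ as a map $\CC\to E$. The number of
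its tangencies with $O$ is at most $\deg Q-|Q^{-1}(0)|$, so all we need
is
\[\deg Q\le 2g-2+|Q^{-1}(0)|.\]
One can get this by counting the zeroes of a differential, and that is
the argument generalized in \cite{UU21}. But it is also a fact of
topology, namely Kneser's bound for the degree of a proper map to a
punctured torus. This suggests looking for a proof by monodromy alone.

\subsection{Sketch of the general case}
We may assume that $Q$ meets the identity component of every fiber. If
$T$ consists of $S$ and the points over which $Q$ meets $O$, the
inequality we need becomes
\begin{equation}\label{eq:key}
  d+Q.O\le 2g-2+|T|.
\end{equation}
Draw the four tangents from $Q(t)$ to the Weierstrass cubic over $t$.
Their slopes lie in a line bundle of degree $e=d+Q.O$. They are distinct
outside $T$, and they never all coincide. Their monodromy therefore
expresses the $e$-th power of the full twist on four strands as a
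product of $g$ commutators and $|T|$ split braids. Braids act on a
subset of $\R$ in such a way that the full twist is translation by $1$
and split braids have fixed points. Adding up displacements gives
\eqref{eq:key}.

Finiteness of $T_{tor}$ is due to Corvaja, Demeio, Masser, and Zannier
\cite{CDMZ22} and to Ulmer and Urz\'ua \cite{UU22}. The proof of the
bound in \cite{UU21} starts from the finiteness theorem of \cite{UU22}
and computes the indices of a real-analytic $1$-form; there
\eqref{eq:key} appears afterwards, as an application. Mok and Ng
\cite{MN22} recovered the bound for non-isotrivial surfaces from a
differential equation for the same form. Ulmer and Voloch \cite{UV25}
treat characteristic $p$ and higher order contact.

Our topological tools are classical, although we include their proofs.
The action of braids is that of Nielsen and Thurston, see \cite{SW00}.
The displacement count is that of Milnor and Wood \cite{Mil58,Woo71},
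and for braids it amounts to Malyutin's estimate for the twist number
\cite{Mal05}. Circle actions are used to bound self-intersections of
sections of fibrations of higher genus in \cite{Smi01},
\cite[\S4]{Ham20}, and, closest to our argument,
\cite[Lemma~1.2]{LS26}. Szpiro inequalities are proved by displacement
estimates in \cite{ABKP00,BKP02}. What appears to be new is the use of
these ideas to prove \eqref{eq:key}, and through it
Theorem~\ref{thm:main}.

\subsection{Plan of the paper}
Section~\ref{s:braids} contains two lemmas on braids,
Section~\ref{s:poly} turns them into an inequality for polynomials, and
Section~\ref{s:proof} applies it to the four slopes.
Section~\ref{s:more} is not needed for Theorem~\ref{thm:main}. It
recovers the height bound of \cite{UU21} and shortens the proof of the
exact formula for Betti tangencies given there.

\section{Braids acting on the line}\label{s:braids}
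Fix $n\ge2$. Let $\Conf_n$ be the space of $n$-element subsets of $\C$,
and let $B_n$ be its fundamental group at $\{1,\dots,n\}$, with loops
composed from right to left. Rotating a configuration once about the
origin gives the \emph{full twist} $\theta$, which is central in $B_n$.

We call a braid \emph{split} if it is freely homotopic to a loop of
configurations which all avoid one straight line and have points on both
sides of it. After moving the line and the base point, such a braid is
conjugate to a based loop which avoids the line $\re u=k+\frac12$ for
some integer $0<k<n$.

\begin{lemma}\label{lemma:action}
  The group $B_n$ acts by increasing bijections on a non-empty set
  $X\subset\R$ in such a way that
  \begin{enumerate}
  \item $\theta x=x+1$ for all $x\in X$, and
  \item every split braid has a fixed point.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Extending the motion of the points to an isotopy of the plane attaches
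  to each braid a compactly supported homeomorphism $\phi$ of $\C$ which
  permutes $1,\dots,n$. It is well defined up to isotopy among such
  homeomorphisms, and products of braids correspond to compositions
  \cite[\S9.1]{FM12}.

  Uniformize $U=\C\setminus\{1,\dots,n\}$ as a quotient $\HH/\Gamma$ of
  the upper half plane, so that the cusp $i\infty$ lies over the
  puncture $\infty$ and has stabilizer generated by $\tau\mapsto\tau+1$.
  Let $X\subset\R$ be the set of all other cusps of $\Gamma$, and let
  $\tilde\phi$ be the lift of $\phi|_U$ which is the identity for large
  $\im\tau$. The cusps correspond to the components of the preimage of
  small punctured disks about the punctures. So $\tilde\phi$ permutes
  them, and an isotopy does not change the permutation. This defines the
  action on $X$. If $x<y$, then $\tilde\phi$ carries the vertical lines
  over $x$ and $y$ to disjoint arcs which agree with those lines near
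  $i\infty$ and end at $\tilde\phi x$ and $\tilde\phi y$. As the arcs do
  not cross, $\tilde\phi x<\tilde\phi y$.

  For the braid $\theta$, we may take $\phi$ to be a Dehn twist in an
  annulus between two horocycles about $\infty$. Just below the
  horizontal strip covering this annulus, $\tilde\phi$ is
  $\tau\mapsto\tau\pm1$. The same then holds over the whole part of $U$
  inside the annulus, because its preimage is the complement of disjoint
  horodisks and so is connected. Hence $\theta x=x\pm1$, with a sign
  independent of $x$. Replacing $X$ with $-X$ if necessary gives~(1).

  For (2), we may conjugate and assume that $\phi$ is the identity on
  the line $\ell:\re u=k+\frac12$. Then $\tilde\phi$ fixes pointwise a
  lift of $\ell$ starting at $i\infty$, so it fixes the cusp at the
  other end of that lift. If this cusp were $i\infty$, closing up $\ell$
  near $\infty$ would give a loop homotopic in $U$ to a multiple of a
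  large circle. That is impossible, since the loop has different winding
  numbers about $k$ and $k+1$. So the fixed cusp lies in $X$.
\end{proof}

\begin{lemma}\label{lemma:MW}
  Suppose that $e,m\ge1$, that $c_1,\dots,c_m$ are split, and that
  \[\theta^e=[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_m\]
  in $B_n$. Then $e\le 2g-2+m$.
\end{lemma}

\begin{proof}
  Every braid commutes with $x\mapsto x+1$ on $X$. A split braid $c$
  therefore has a fixed point in each interval $(x,x+1]$, and so
  $cx<x+1$ for all $x\in X$.

  Next, $abx-bax<2$ for all braids $a,b$ and all $x\in X$. Indeed, the
  difference is unchanged if we multiply $a$ and $b$ by powers of
  $\theta$, so we may assume that $ax$ and $bx$ lie in $[x,x+1)$. Then
  $abx$ and $bax$ both lie in $[x,x+2)$. Putting $y=bax$, we get
  $[a,b]y<y+2$ for all $y\in X$.

  Now apply the relation to a fixed point $x$ of $c_m$. Since $e\ge1$,
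  there is at least one factor besides $c_m$, and we obtain the strict
  inequality $x+e<x+2g+(m-1)$.
\end{proof}

\section{Polynomials with roots in a line bundle}\label{s:poly}
Let $L$ be a line bundle on $\CC$, let $n\ge2$, and let
\[F=u^n+f_1u^{n-1}+\dots+f_n,\qquad f_i\in H^0(\CC,L^{i}).\]
For each $t\in\CC$, the polynomial $F_t$ has $n$ roots, counted with
multiplicity, in the line $L_t$. When $n=3$, the next result is a form
of the $abc$ theorem of Stothers and Mason.

\begin{prop}\label{prop:abc}
  Let $T\subset\CC$ be finite. Suppose that the roots of $F_t$ are
  distinct for $t\notin T$ and are not all equal for $t\in T$. If
  $\deg L>0$, then
  \[\deg L\le 2g-2+|T|.\]
\end{prop}

\begin{proof}
  Put $e=\deg L$. The discriminant of $F$ is a section of $L^{n(n-1)}$,
  so it has a zero, and $T$ is not empty. Choose $t_0\notin T$ and a
  coordinate $z$ centered at $t_0$. Topologically $L\cong\OO(et_0)$, so
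  $L$ has a continuous section $s$ which vanishes only at $t_0$ and
  equals $z^e$ times a local frame there. Dividing the roots by $s$
  gives a continuous map
  \[\CC\setminus(T\cup\{t_0\})\to\Conf_n.\]

  Near $t_0$, this map is $z^{-e}$ times a map to $\Conf_n$ which
  extends across $t_0$. So a small loop about $t_0$ goes to
  $\theta^{-e}$. For $t\in T$, choose a straight line in $\C$ which
  avoids the roots of $F_t$ (divided by $s$) and has some of them on
  each side. By continuity of roots, the same line works at all nearby
  points, so a small loop about $t$ goes to a split braid. The standard
  relation in the fundamental group of $\CC\setminus(T\cup\{t_0\})$ thus
  becomes
  \[[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_{|T|}\,\theta^{-e}=1\]
  with every $c_j$ split, and Lemma~\ref{lemma:MW} applies.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}
We need only the following standard facts about Weierstrass models
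\cite[Lectures II and III]{Mir89}, \cite[Ch.~VII]{Sil09}. Contracting
the fiber components which miss $O$ gives a model
\[y^2=x^3+Ax+B,\qquad A\in H^0(\CC,\omega^4),\quad B\in H^0(\CC,\omega^6),\]
in which $4A^3+27B^2$ vanishes exactly on $S$. In particular $d\ge0$.
The smooth points of its fibers form a group scheme $\EE^{id}$, and
every section of $\EE$ has a positive multiple lying in $\EE^{id}$. The
coordinates of a section $Q\neq O$ are meromorphic sections of
$\omega^2$ and $\omega^3$ with polar divisors $2D$ and $3D$, where
$D=\sum_t(Q.O)_t\,[t]$.

\begin{prop}\label{prop:key}
  Let $Q\ne O$ be a section of $\EE^{id}$, and assume that $\EE$ and $Q$
  are not both constant. If $T$ is a finite set containing $S$ and the
  support of $D$, then
  \[d+Q.O\le2g-2+|T|.\]
\end{prop}

\begin{proof}
  Write $(x,y)$ for the coordinates of $Q$, and let $L=\omega(D)$, which
  has degree $d+Q.O\ge0$. If the degree is zero, it suffices to see that
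  $g\ge1$. But if $g=0$, then $\omega$ is trivial and $A,B,x,y$ are
  regular functions, hence constants, contrary to our assumption.

  So suppose that $\deg L>0$. We regard $x$, $y$, and $A$ as regular
  sections of $L^2$, $L^3$, and $L^4$, and we apply
  Proposition~\ref{prop:abc} to
  \[F=u^4-6xu^2+8yu-3x^2-4A.\]
  (This is the classical quartic whose roots are the slopes of the
  tangents from $Q$.) There are two hypotheses to check.

  The discriminant of $u^4+pu^2+qu+r$ is
  $\frac1{27}\left(4(p^2+12r)^3-(2p^3-72pr+27q^2)^2\right)$. For $F$,
  the two inner brackets are $-48A$ and $1728B$, so
  \[\disc F=-2^{12}(4A^3+27B^2).\]
  Since $L=\omega$ away from $D$, the roots are distinct outside $T$.

  The roots have sum zero, so if they all coincide at $t$, then
  $F_t=u^4$, and $x$, $y$, and $A$ vanish at $t$. This cannot happen on
  the support of $D$, where $x$ generates $L^2$. At any other point it
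  would make $Q(t)$ the cusp of the fiber $y^2=x^3$, which does not lie
  in $\EE^{id}$.
\end{proof}

\begin{thm}\label{thm:mult}
  Assume that $\EE$ and $P$ are not both constant. Let $T\supset S$ be a
  finite set, and choose an integer $n_t>0$ for each $t\in T$. Then
  \[\sum_{t\in T}\bigl((n_tP.O)_t-1\bigr)\le 2g-2-d.\]
\end{thm}

\begin{proof}
  Choose $N>0$ divisible by every $n_t$ and such that $Q=NP$ lies in
  $\EE^{id}$. Then $Q\ne O$, and $\EE$ and $Q$ are not both constant.
  The sections which agree with $O$ to a given order at $t$ form a
  subgroup, so $(n_tP.O)_t\le(Q.O)_t$. Enlarge $T$ to $T'$ by adding all
  points where $(Q.O)_t\ge1$. By Proposition~\ref{prop:key}, the sum is
  at most
  \[\sum_{t\in T'}\bigl((Q.O)_t-1\bigr)=Q.O-|T'|\le 2g-2-d.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $T_0$ be any finite subset of $T_{tor}$. Apply
  Theorem~\ref{thm:mult} to $T=T_0\cup S$, choosing $n_t$ so that
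  $(n_tP.O)_t\ge2$ when $t\in T_0$. Each point of $T_0$ contributes at
  least $1$, and each of the other points, of which there are at most
  $\delta$, contributes at least $-1$. Hence $|T_0|\le2g-2-d+\delta$.
\end{proof}

\section{Applications and complements}\label{s:more}
In this section, we take up two further results of \cite{UU21}. We
assume that $\EE$ is not constant.

\subsection{Height bounds}
Let $T\supset S$ be a finite set outside which $P$ does not meet $O$.
Theorem~\ref{thm:mult} with all $n_t=1$ gives $d+P.O\le2g-2+|T|$. In
Shioda's normalization, the canonical height is $2d+2(P.O)$ minus
non-negative local terms \cite{Shi90}. We thus recover the bound
$\hat h(P)\le 4g-4+2|T|$ for integral points proved in
\cite[\S8]{UU21}.

\subsection{Betti tangencies}
Ulmer and Urz\'ua deduce Theorem~\ref{thm:main} from an exact count of a
larger, transcendental set of tangencies. We do not obtain that equality
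from braids. The proof below follows theirs, except that one use of the
Schwarz--Pick lemma replaces most of their case analysis and makes the
appeal to \cite{UU22} unnecessary. Unlike the preceding sections, it
relies on Kodaira's analytic theory \cite[\S\S7, 8, 11]{Kod63}, in the
following form.
\begin{enumerate}
\item Locally away from $S$, the fibers are $\C/(\Z\tau+\Z)$ for a
  holomorphic period $\tau$ with values in $\HH$, and this description
  trivializes $\omega^{-1}$. Over all of $\CC$, the exponential map
  $\omega^{-1}\to\EE^{id}$ is a surjective local biholomorphism.
\item For a suitable coordinate $z$ centered at $t$ and branch of
  $\tau$, a generator of $\omega^{-1}$ at $t$ is given by a convergent
  Puiseux series $w_0=z^\alpha+\cdots$. If the fiber is additive, then
  $\alpha>0$, and otherwise $w_0=1$. If it is multiplicative, then
  $\tau=\frac b{2\pi i}\log z$ with $b>0$.
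\item The monodromy group is either finite and non-trivial or of finite
  index in $\mathrm{SL}_2(\Z)$. It therefore fixes only finitely many
  points of $(\R/\Z)^2$.
\end{enumerate}

Call a holomorphic section of $\pi$ near $t$ \emph{flat} if, away from
$t$, it is locally $r\tau+s$ with real constants $r$ and $s$. By (3) and
analytic continuation, $P$ is nowhere flat. Let $I(P,t)$ be the
intersection number over $t$ of $P$ with a flat section through $P(t)$,
and let $I(P,t)=0$ if there is no such section. The proof below shows
that the choice of flat section does not matter.

\begin{thm}[{\cite[Thm.~7.1]{UU21}}]
  We have $I(P,t)=1$ for all but finitely many $t$, and
  \[\sum_{t\in\CC}\bigl(I(P,t)-1\bigr)=2g-2-d.\]
\end{thm}

\begin{proof}
  Multiplication by $N>0$ is \'etale on the smooth locus of $\pi$, and a
  local section $R$ is flat exactly when $NR$ is. So $I(NP,t)=I(P,t)$,
  and we may assume that $P$ lies in $\EE^{id}$. Away from $S$, write a
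  local logarithm of $P$ as $w=r\tau+s$ with real functions $r$ and $s$,
  and put
  \[\eta=\tau\,dr+ds=dw-\frac{\im w}{\im\tau}\,d\tau.\]
  The first expression shows that $\eta$ is a well-defined smooth
  section of $\Omega^1_\CC\otimes\omega^{-1}$ on $\CC\setminus S$, and
  that it does not change when a flat section is subtracted from $P$.

  Fix $t\in\CC$, and subtract a flat section through $P(t)$ if there is
  one. By (1), we may then take $w=hw_0$ with $h$ holomorphic and
  $\ord_th=I(P,t)$. On a small punctured disk $0<|z|<\rho$, we have
  \[\eta=f\cdot\frac hz\cdot w_0\,dz,\qquad\text{where}\qquad
    f=\frac{zw'}{w}-\frac{\im w}{w}\cdot\frac{z\tau'}{\im\tau}.\]
  The Schwarz--Pick lemma on the universal cover of the punctured disk
  gives $|z\tau'|/\im\tau\le1/\log(\rho/|z|)$. Hence
  $f\to I(P,t)+\alpha$ as $z\to0$. If this limit is zero, then the fiber
  is multiplicative and $w=h$. Moreover $h(0)\notin\R$, because real
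  constants are flat. In that case $z\tau'/\im\tau=i/\log|z|$, and
  \[f\log|z|\to-i\,\frac{\im h(0)}{h(0)}\ne0.\]
  In either case, $f$ has no zeroes near $t$ and has winding number
  zero. So $\eta$ has no zeroes in a punctured neighborhood of $t$, and
  its index at $t$ is $I(P,t)-1$. By compactness, $\eta$ is defined and
  non-zero outside a finite set. The indices of such a section add up to
  the degree of the bundle \cite[\S11]{BT82}, which is $2g-2-d$.
\end{proof}

\end{document}
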